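\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UA}{\textup{(UA)}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Exactness of \'etale groupoids]{A short proof that the notions of exactness for \'etale groupoids coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

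\begin{document}

\begin{abstract}
Anantharaman-Delaroche proved that six notions of exactness, ranging from strong amenability at infinity to exactness of the reduced $C^*$-algebra, agree for second countable inner amenable \'etale groupoids. We give a shorter proof that rests on fewer tools. It makes no use of inner amenability, so the theorem holds for every second countable Hausdorff \'etale groupoid. The six conditions are compared with a seventh, in which no continuity is required: the fibres of the groupoid have Yu's property A, uniformly.
\end{abstract}
\maketitle

\section*{\textbf{\textsc{Introduction}}}

For a discrete group, exactness can be read on the reduced $C^*$-algebra, on the reduced crossed product functor, on the uniform Roe algebra, or on the actions on compact spaces. That these points of view agree is the outcome of \cite{KW, HR, ADR, GK, Oza}. Anantharaman-Delaroche carried them over to a second countable \'etale groupoid $\cG$, where they give six conditions:
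\begin{itemize}
\item[(1)] $\cG$ is strongly amenable at infinity;
\item[(2)] $\cG$ is amenable at infinity;
\item[(3)] the uniform algebra $C^*_u(\cG)\simeq C^*_r(\beta_r\cG\rtimes\cG)$ is nuclear;
\item[(4)] this algebra is exact;
\item[(5)] $\cG$ is exact in the sense of Kirchberg and Wassermann (KW-exact);
\item[(6)] $C^*_r(\cG)$ is exact.
\end{itemize}
The main theorem of her monograph \cite[Theorem 10.8]{AD16} says that they are equivalent when $\cG$ is inner amenable. Her proof, also presented in \cite{AD23}, is the only one we know of. Lassagne \cite{Las} obtained a related result under a further continuity assumption. Buss and Kranz \cite{BK} have shown that an \'etale groupoid need not be inner amenable.

We give a simpler proof, in which inner amenability plays no part. In particular, for \'etale groupoids, it answers the questions left open in \cite{AD16} of whether (2), (5) or (6) always implies (1).

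The hard implication is (6) $\Rightarrow$ (1). One has to produce continuous positive definite kernels, supported in tubes and close to $1$ on a given tube. In \cite{AD16}, following ideas of Renault, they are written down in one step from a completely positive approximation of the regular representation. To make them continuous, the approximation is performed on a Hilbert module, by means of Kasparov's stabilization theorem and the Kasparov--Voiculescu theorem. To control their support, it is replaced by a compactly supported one and composed with an operator-valued positive definite function supplied by inner amenability.

Our approach is to ignore continuity at first. We write \UA{} for the existence of such kernels with no regularity at all. This condition follows from (6) by a trace computation on an ordinary Hilbert space. Continuity is then restored with two partitions of unity. Moreover, \UA{} gives (5) by a direct norm estimate, so full crossed products, and the theorem comparing them with reduced ones for amenable groupoids, are not needed either. The scheme is
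\begin{gather*}
\UA\Rightarrow(1)\Rightarrow(2)\Rightarrow\UA,\qquad \UA\Rightarrow(5)\Rightarrow(6),\\
\UA\Rightarrow(3)\Rightarrow(4)\Rightarrow(6)\Rightarrow\UA.
\end{gather*}
The substantial results that we quote are the textbook facts of Subsection \ref{subsec:quoted}, on which the original proof also rests. No result of \cite{AD16} is assumed.

The closest precedent for (6) $\Rightarrow$ \UA{} is a theorem of Nishikawa \cite{Nis}, which extends one of Sako \cite{Sak}: a set of partial translations generates an exact $C^*$-algebra if and only if it generates a coarse structure with property A. Subsection \ref{subsec:exact} should be regarded as a version of that theorem, and we claim no priority for it. We prove it in full, in a form that allows contractions instead of partial translations, since $\cG$ may have no compact open bisections. Approximating the square root of a kernel is a device used in \cite{Oza}. Gluing along a slowly varying partition of unity is familiar in coarse geometry (see \cite{DG}). The proof of \UA{} $\Rightarrow$ (5) is modelled on the proof that ghost operators are compact under property A \cite[Chapter 11]{Roe}. The constructions of Subsection \ref{subsec:comp} and the argument for (5) $\Rightarrow$ (6) are those of \cite{AD16}, in condensed form. The main new point is Proposition \ref{prop:cont}, which lets a purely discrete argument reach the topological conclusion.

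Section \ref{sec:prel} fixes the definitions. Section \ref{sec:amen} identifies \UA{} with both forms of amenability at infinity, and Section \ref{sec:exact} relates it to exactness. The theorem is assembled in Section \ref{sec:main}, and Section \ref{sec:comments} contains some comments.

\medskip
\noindent{\bf Conventions.} Locally compact spaces are Hausdorff. The letter $\cG$ always stands for a second countable locally compact \'etale groupoid, with unit space $X$ and range and source maps $r,s$. Inner products are linear in the second variable, and tensor products of $C^*$-algebras are minimal.

\section{\textbf{\textsc{Preliminaries: definitions and notation}}}\label{sec:prel}

\subsection{Kernels and tubes}
We write $\cG^x=r^{-1}(x)$. For subsets $E,E'$ of $\cG$ we set
\[
E*_rE'=\set{(\gamma,\eta)\in E\times E': r(\gamma)=r(\eta)},\qquad
T_E=\set{(\gamma,\eta)\in\cG*_r\cG:\gamma^{-1}\eta\in E}.
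\]
A {\it tube} is a set $T_L$ with $L$ compact. A {\it kernel} is any function $k:\cG*_r\cG\to\C$. We view it as a family of matrices, one over each $\cG^x$, and call it {\it positive definite} if all their finite principal submatrices are positive semidefinite.

A compact set $L$ is covered by a finite number $N_L$ of open bisections. A matrix $m$ over $\cG^x$ that vanishes off $T_L$, with entries in $\C$ or in a $C^*$-algebra, is therefore a sum of $N_L$ matrices with at most one non-zero entry in each row and column. Hence its operator norm satisfies
\begin{equation}\label{eq:band}
\norm{m}\le N_L\sup_{\gamma,\eta}\norm{m(\gamma,\eta)}.
\end{equation}

\begin{defn}
Let $K\subset\cG$ be compact and let $\eps>0$. A {\it $(K,\eps)$-kernel} is a positive definite kernel $k$, vanishing off some tube, such that $\abs{k}\le1$ everywhere and $\abs{1-k}\le\eps$ on $T_K$. We say that $\cG$ satisfies \UA{} if it has a $(K,\eps)$-kernel for every $K$ and $\eps$.
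\end{defn}

This is the kernel form of Yu's property A \cite{Yu}, required uniformly of the fibres $\cG^x$. We stress that $k$ need not be continuous, or even Borel. By enlarging $K$ we may always suppose it {\it symmetric}, by which we mean $K=K^{-1}\supset s(K)$.

\subsection{Amenability at infinity}
Let $Y$ be a locally compact left $\cG$-space with moment map $p:Y\to X$. The groupoid $Y\rtimes\cG$ consists of the pairs $(y,\gamma)$ with $p(y)=r(\gamma)$. Such a pair has range $y$ and source $\gamma^{-1}y$. This groupoid is \'etale: for an open bisection $S$ of $\cG$, the range map sends $\set{(y,\gamma):\gamma\in S}$ homeomorphically onto $p^{-1}(r(S))$. For $y\in Y$, the regular representation of $\cC_c(Y\rtimes\cG)$ on $\ell^2(\cG^{p(y)})$ is given by
\[
\Lambda_y(h)=\big[h(\gamma^{-1}y,\gamma^{-1}\eta)\big]_{\gamma,\eta\in\cG^{p(y)}}.
\]
The completion for the norm $\sup_y\norm{\Lambda_y(h)}$ is $C^*_r(Y\rtimes\cG)$, and $h$ is {\it positive definite} if $\Lambda_y(h)\geq0$ for all $y$. For $Y=X$ we get $C^*_r(\cG)$.

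The $\cG$-space $Y$ is {\it amenable} if there is a net of positive definite functions $h_i\in\cC_c(Y\rtimes\cG)$, with $\abs{h_i}\le1$, that tends to $1$ uniformly on compact sets (see \cite[Proposition 2.2.13]{ADR} for equivalent definitions). One calls $\cG$ {\it amenable at infinity} if it has an amenable $\cG$-space with $p$ proper and surjective, and {\it strongly amenable at infinity} if $p$ can moreover be taken to have a continuous section. In \cite{AD16}, $Y$ is required to be second countable. We shall construct a second countable $Y$, and we never use this property as a hypothesis, so both conventions are covered.

\subsection{The uniform algebra and crossed products}
Let $\cC_t$ be the $*$-algebra of bounded continuous kernels that vanish off a tube. By \eqref{eq:band} it acts on $\ell^2(\cG)=\bigoplus_x\ell^2(\cG^x)$. Its norm closure is the {\it uniform algebra} $C^*_u(\cG)$. Sending $f\in\cC_c(\cG)$ to the kernel $f(\gamma^{-1}\eta)$, we obtain
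\begin{equation}\label{eq:incl}
C^*_r(\cG)\subset C^*_u(\cG)\subset\cB(\ell^2(\cG)).
\end{equation}

A {\it $\cG$-$C^*$-algebra} is a $\cC_0(X)$-algebra $A$, with fibres $A_x$, together with a continuous action by isomorphisms $\alpha_\gamma:A_{s(\gamma)}\to A_{r(\gamma)}$. We refer to \cite[Appendix C]{Wil} for $\cC_0(X)$-algebras, and recall that the norm of a continuous section is upper semicontinuous. Let $\cC_c(\cG,A)$ be the convolution algebra of compactly supported continuous sections $\gamma\mapsto f(\gamma)\in A_{r(\gamma)}$. It acts on the Hilbert module $\ell^2(\cG^x)\otimes A_x$ by
\begin{equation}\label{eq:reg}
\Lambda_x(f)=\big[\alpha_\gamma(f(\gamma^{-1}\eta))\big]_{\gamma,\eta\in\cG^x},
\end{equation}
and $A\rtimes_r\cG$ is its completion for $\norm{f}=\sup_x\norm{\Lambda_x(f)}$. Since $\norm{f(\gamma)}\le\norm{f}$, each $a\in A\rtimes_r\cG$ defines a continuous section $\gamma\mapsto a(\gamma)$, for which \eqref{eq:reg} remains valid. The groupoid is {\it KW-exact} if $A\mapsto A\rtimes_r\cG$ takes equivariant short exact sequences to exact sequences.

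\subsection{Results used without proof}\label{subsec:quoted}
A $C^*$-algebra is {\it exact} if tensoring with it preserves short exact sequences.
\begin{itemize}
\item[(F1)] (Kirchberg; see \cite[Theorem 3.9.1]{BO}.) Let $A\subset\cB(H)$ be exact, $F\subset A$ finite and $\delta>0$. There are completely positive contractions $\varphi:A\to M_n(\C)$ and $\psi:M_n(\C)\to\cB(H)$ with $\norm{\psi\varphi(a)-a}\le\delta$ for $a\in F$. (By Arveson's extension theorem, the choice of the faithful representation is immaterial.)
\item[(F2)] Every $C^*$-subalgebra of a nuclear or exact $C^*$-algebra is exact \cite[\S2.3 and Theorem 3.9.1]{BO}.
\item[(F3)] The reduced $C^*$-algebra of an amenable locally compact \'etale groupoid, second countable or not, is nuclear \cite[Theorem 5.6.18]{BO}.
\end{itemize}

\section{\textbf{\textsc{Kernels and amenability at infinity}}}\label{sec:amen}

\subsection{From arbitrary kernels to continuous ones}

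\begin{prop}\label{prop:cont}
If $\cG$ satisfies \UA, it has a continuous $(K,\eps)$-kernel for every $K$ and $\eps$.
\end{prop}

\begin{proof}
Let $K$ be symmetric and let $k$ be a $(K,\eps)$-kernel. It vanishes off $T_\Omega$ for some relatively compact open set $\Omega$. We build a continuous $(K,2\eps)$-kernel.

{\it Construction over a compact set.} Let $C\subset\cG$ be compact. We claim that there is a continuous positive definite kernel $k_C$ on $C*_rC$ such that, on this set,
\begin{equation}\label{eq:three}
\abs{k_C}\le1,\qquad k_C=0\ \text{ off } T_\Omega,\qquad \abs{1-k_C}\le\eps\ \text{ on } T_K.
\end{equation}
Fix $x\in r(C)$ and write $C\cap\cG^x=\set{\gamma_1,\dots,\gamma_m}$. Both $T_\Omega$ and the complement of $T_K$ are open in $\cG*_r\cG$. Choose disjoint open neighborhoods $S_i$ of the $\gamma_i$, so small that each of these two open sets contains $S_i*_rS_j$ whenever it contains $(\gamma_i,\gamma_j)$. Then $U_x=X\setminus r(C\setminus\bigcup_iS_i)$ is an open neighborhood of $x$. For $(\gamma,\eta)\in C*_rC$ with $r(\gamma)\in U_x$, put
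\[
k_x(\gamma,\eta)=k(\gamma_i,\gamma_j),\qquad\text{where }\gamma\in S_i,\ \eta\in S_j.
\]
Over $U_x$, this kernel is locally constant, is positive definite and satisfies \eqref{eq:three}. Now take a finite partition of unity $(\chi_l)$ on $r(C)$ with $\supp(\chi_l)\subset U_{x_l}$. The kernel $k_C(\gamma,\eta)=\sum_l\chi_l(r(\gamma))k_{x_l}(\gamma,\eta)$ proves the claim.

{\it Gluing.} Since $\cG$ is $\sigma$-compact, we can choose inductively $u_j\in\cC_c(\cG)$, $j\in\Z$, with values in $[0,1]$, such that $u_j=0$ for $j\le0$,
\[
u_{j+1}=1\quad\text{on}\quad\supp(u_j)\cup\supp(u_j)K,
\]
and $u_j=1$ on any given compact set for $j$ large. Fix an integer $M\ge1/\eps$ and set $\theta_j=\big((u_{j+M}-u_j)/M\big)^{1/2}$. These functions form a locally finite family in $\cC_c(\cG)$, and $\sum_j\theta_j^2=1$.

Given $(\gamma,\eta)\in T_K$, let $n$ be the least index such that $u_n(\gamma)$ or $u_n(\eta)$ is non-zero. At both points, $u_j$ equals $0$ for $j<n$ and $1$ for $j>n$. Thus $\theta_j(\gamma)=\theta_j(\eta)=M^{-1/2}$ for $n-M<j<n$, and so
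\[
1-\eps\le\sum_j\theta_j(\gamma)\theta_j(\eta)\le1 .
\]
The upper bound holds for every pair, by the Cauchy--Schwarz inequality. Set
\[
k'(\gamma,\eta)=\sum_j\theta_j(\gamma)\theta_j(\eta)\,k_{\supp(\theta_j)}(\gamma,\eta).
\]
Each term, extended by zero, is continuous and positive definite on $\cG*_r\cG$, hence so is $k'$. By \eqref{eq:three}, $\abs{k'}\le1$, $k'=0$ off $T_\Omega$, and $\abs{1-k'}\le2\eps$ on $T_K$.
\end{proof}

\subsection{Fibrewise compactifications}\label{subsec:comp}
Let $\cC_0(\cG,r)$ be the uniform closure of the bounded continuous functions on $\cG$ that vanish off $r^{-1}(C)$ for some compact $C\subset X$. Its spectrum is the {\it fibrewise Stone--\v Cech compactification} $\beta_r\cG$. For $f\in\cC_c(\cG)$, $b\in\cC_0(\cG,r)$, $k\in\cC_t$ and $z\in\cG$, set
\[
(f*b)(z)=\sum_{\gamma\in\cG^{r(z)}}f(\gamma)b(\gamma^{-1}z),\qquad
k_f(z)=\sum_{\gamma\in\cG^{r(z)}}f(\gamma)k(z^{-1},z^{-1}\gamma).
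\]
Both functions lie in $\cC_0(\cG,r)$, as one sees by taking $f$ supported in an open bisection. Call a $C^*$-subalgebra $D$ of $\cC_0(\cG,r)$ {\it admissible} if it contains $\cC_0(\cG)$ and $\cC_0(X)\circ r$ and is stable under all the maps $b\mapsto f*b$. For instance, $\cC_0(\cG,r)$ is admissible. In the next two lemmas, $D=\cC_0(Y)$ is admissible.

\begin{lem}\label{lem:action}
The space $Y$ contains $\cG$ as a dense open subset, $r$ extends to a proper continuous map $p:Y\to X$, and left multiplication extends to an action of $\cG$ on $(Y,p)$. The inclusion $X\subset\cG\subset Y$ is a continuous section of $p$.
\end{lem}

\begin{proof}
The ideal $\cC_0(\cG)$ is essential in $D$, and the homomorphism $\cC_0(X)\to D$ is non-degenerate. By Gelfand duality this gives everything but the action.

Let $S$ be an open bisection and $b\in\cC_c(p^{-1}(s(S)))$. The function $z\mapsto b(S^{-1}z)$ on $r^{-1}(r(S))$, extended by zero, is $f*b$ for any $f\in\cC_c(S)$ equal to $1$ on $S\cap s^{-1}(p(\supp(b)))$. It therefore belongs to $\cC_c(p^{-1}(r(S)))$. The same holds with $S^{-1}$ in place of $S$, and we obtain an isomorphism $\cC_0(p^{-1}(s(S)))\simeq\cC_0(p^{-1}(r(S)))$. Hence $z\mapsto Sz$ extends to a homeomorphism $y\mapsto Sy$ from $p^{-1}(s(S))$ onto $p^{-1}(r(S))$. The identities
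\[
p(Sy)=r(Sp(y)),\quad S(S'y)=(SS')y,\quad Xy=y,\quad S'y=Sy\ \text{ if }S'\subset S
\]
hold for $y\in\cG$, so by density they hold on the open subsets of $Y$ where they make sense. Thus $\gamma y=Sy$, for any $S\ni\gamma$, defines a continuous action.
\end{proof}

For $h\in\cC_c(Y\rtimes\cG)$, define $k=\Theta(h)\in\cC_t$ by $k(\gamma,\eta)=h(\gamma^{-1},\gamma^{-1}\eta)$. Equivalently,
\begin{equation}\label{eq:theta}
h(z,\gamma)=k(z^{-1},z^{-1}\gamma)\qquad\text{for }(z,\gamma)\in\cG*_r\cG.
\end{equation}
Note that $\cG*_r\cG$ is dense in $Y\rtimes\cG$, because the range map of $Y\rtimes\cG$ is open.

\begin{lem}\label{lem:theta}
The map $\Theta$ is an isometric $*$-homomorphism, and $h$ is positive definite whenever $\Theta(h)$ is. The range of $\Theta$ contains every $k\in\cC_t$ such that $k_f\in D$ for all $f\in\cC_c(\cG)$. In particular, $C^*_r(\beta_r\cG\rtimes\cG)\simeq C^*_u(\cG)$.
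\end{lem}

\begin{proof}
We have $\Theta=\bigoplus_{x\in X}\Lambda_x$, where $X$ is viewed inside $Y$. So $\Theta$ is a contractive $*$-homomorphism. Let $k=\Theta(h)$. For $z\in\cG$, the matrix $\Lambda_z(h)=[k(z^{-1}\gamma,z^{-1}\eta)]$ is a copy of the matrix of $k$ over $\cG^{s(z)}$. It has norm at most $\norm{k}$, and it is positive if $k$ is positive definite. Both facts pass by density to every $\Lambda_y(h)$. Indeed, if $\xi,\xi'\in\cC_c(\cG)$ and $\xi_y,\xi'_y$ are their restrictions to $\cG^{p(y)}$, then $\scal{\xi_y,\Lambda_y(h)\xi'_y}$, $\norm{\xi_y}$ and $\norm{\xi'_y}$ are continuous in $y$.

Now let $k\in\cC_t$ with all $k_f$ in $D$. If $f$ is supported in an open bisection and equals $1$ on an open set $S$, then $k(z^{-1},z^{-1}\gamma)=k_f(z)$ for $\gamma\in S$. So $(y,\gamma)\mapsto k_f(y)$ extends the right-hand side of \eqref{eq:theta} continuously to $\set{(y,\gamma):\gamma\in S}$. By density these extensions fit together into a continuous function $h$. If $k$ vanishes off a tube $T_L$, then $h$ vanishes off $\set{(y,\gamma):\gamma\in L}$, which is compact since $p$ is proper.
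\end{proof}

\subsection{A characterization of amenability at infinity}

\begin{thm}\label{thm:amen}
Strong amenability at infinity, amenability at infinity and \UA{} are equivalent. They imply that the $\cG$-space $\beta_r\cG$ is amenable.
\end{thm}

\begin{proof}
The first property trivially implies the second. Let $(Y,p)$ be amenable with $p$ proper and surjective. Given $K$ and $\eps$, take a positive definite $h\in\cC_c(Y\rtimes\cG)$ with $\abs{h}\le1$, and with $\abs{1-h}\le\eps$ on the compact set $\set{(y,\gamma):\gamma\in K}$. Pick any point $y_x\in p^{-1}(x)$ for each $x\in X$. The matrices $\Lambda_{y_x}(h)$ form a $(K,\eps)$-kernel.

Assume now \UA. Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $\cG$. Proposition \ref{prop:cont} provides continuous $(K_n,1/n)$-kernels $k_n$. Let $D=\cC_0(Y)$ be any admissible algebra containing all the functions $(k_n)_f$. By Lemma \ref{lem:theta}, $k_n=\Theta(h_n)$ with $h_n\in\cC_c(Y\rtimes\cG)$ positive definite. By \eqref{eq:theta} and density, $\abs{h_n}\le1$, and $\abs{1-h_n(y,\gamma)}\le1/n$ when $\gamma$ is interior to $K_n$. So $Y$ is amenable, and its moment map is proper with a continuous section by Lemma \ref{lem:action}.

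This applies to $Y=\beta_r\cG$. It also applies to the smallest possible $D$, which is separable. Indeed, $\cC_c(\cG)$ is separable for the norm $\sup_x\sum_{\gamma\in\cG^x}\abs{f(\gamma)}$, and $f\mapsto f*b$ and $f\mapsto k_f$ are continuous for this norm, so countably many $f$ suffice to generate $D$. For this choice $Y$ is second countable.
\end{proof}

\section{\textbf{\textsc{Kernels and exactness}}}\label{sec:exact}

\subsection{Exactness of the reduced algebra implies \UA}\label{subsec:exact}
We first obtain a kernel with uniformly summable rows, and then cut it down to a tube.

\begin{lem}\label{lem:sum}
Let $Z$ be a set, $A\subset\cB(\ell^2(Z))$ an exact $C^*$-algebra, $F\subset A$ a finite set of contractions, and $0<\eps<1$. There is a positive definite kernel $h:Z\times Z\to[0,1]$ such that
\begin{itemize}
\item[(i)] $h(z,w)\ge1-\eps$ whenever $\scal{\delta_z,a\delta_w}=1$ for some $a\in F$;
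\item[(ii)] $\sup_z\sum_wh(z,w)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Take $n,\varphi,\psi$ as in (F1), with $\delta=\eps/4$. Every unital representation of $M_n(\C)$ is equivalent to left multiplication on the space $\cS$ of Hilbert--Schmidt operators from some Hilbert space to $\C^n$, with $\scal{T,T'}=\Tr(T^*T')$. So Stinespring's theorem gives a contraction $V:\ell^2(Z)\to\cS$ such that, with $T_z=V\delta_z$,
\[
\scal{\delta_z,\psi(b)\delta_w}=\Tr(T_z^*bT_w)\qquad\text{for }b\in M_n(\C).
\]
Let $T_z=v_zP_z$ be the polar decomposition. Thus $P_z$ is positive of finite rank, and $\norm{P_z}_2\le1$. Set
\[
h(z,w)=\big(\Tr(P_zP_w)\big)^2\in[0,1].
\]
This is the entrywise square of a Gram matrix, so it is positive definite.

(i) Suppose that $\scal{\delta_z,a\delta_w}=1$ with $a\in F$, and let $c$ be the contraction $v_z^*\varphi(a)v_w$. Two applications of the Cauchy--Schwarz inequality give
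\begin{align*}
(1-\delta)^2\le\abs{\Tr(P_zcP_w)}^2&\le\norm{P_z^{1/2}cP_w^{1/2}}_2^2\,\norm{P_w^{1/2}P_z^{1/2}}_2^2\\
&=\Tr(c^*P_zcP_w)\Tr(P_zP_w)\le\Tr(P_zP_w).
\end{align*}
Hence $h(z,w)\ge(1-\delta)^4\ge1-\eps$.

(ii) Let $Q_z$ be the orthogonal projection of $\cS$ onto $M_n(\C)T_z$, a subspace of dimension at most $n^2$. Then $\Tr(P_zP_w)=\scal{v_wv_z^*T_z,T_w}\le\norm{Q_zT_w}_2$, and so
\[
\sum_wh(z,w)\le\sum_w\norm{Q_zV\delta_w}_2^2=\Tr(V^*Q_zV)\le n^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exact}
If $C^*_r(\cG)$ is exact, then $\cG$ satisfies \UA.
\end{prop}

\begin{proof}
Let $K$ be symmetric and $0<\eps<1$. Choose a finite set $F\subset\cC_c(\cG)$ of $[0,1]$-valued functions, each supported in an open bisection, such that at every point of $K$ one of them equals $1$. They act on $\ell^2(\cG)$ as contractions, with entries $f(\gamma^{-1}\eta)$. Lemma \ref{lem:sum} gives a positive definite $h:\cG\times\cG\to[0,1]$ with bounded row sums and with $h\ge1-\eps$ on $T_K$. By the Schur test, $h$ is a bounded positive operator on $\ell^2(\cG)$. The vectors $\xi_\gamma=h^{1/2}\delta_\gamma$ lie in the unit ball and satisfy $\scal{\xi_\gamma,\xi_\eta}=h(\gamma,\eta)$.

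{\it Supports of bounded cardinality.} Let $m$ be a real polynomial in the operator $h$ with $\norm{m-h^{1/2}}\le\eps$. Like every power of $h$, the matrix $m$ is real and symmetric and its rows are bounded in $\ell^1$-norm, say by $R>0$. Let $m'$ be obtained from $m$ by erasing the entries of modulus less than $\tau=\eps^2/R$. This moves each column by at most $(\tau R)^{1/2}=\eps$ in $\ell^2$-norm, and leaves at most $N=\lceil R/\tau\rceil$ non-zero entries in each row. The vectors $\zeta_\gamma=(1+2\eps)^{-1}m'\delta_\gamma$ satisfy $\norm{\zeta_\gamma}\le1$ and $\norm{\zeta_\gamma-\xi_\gamma}\le4\eps$. Therefore
\[
\abs{1-\scal{\zeta_\gamma,\zeta_\eta}}\le9\eps\qquad\text{for }(\gamma,\eta)\in T_K.
\]

{\it Supports of bounded diameter.} For $u\in\cG$, the set
\[
Z_u=\set{\gamma\in\cG:\zeta_\gamma(u)\ne0,\ s(\gamma)\in K}
\]
has at most $N$ points. We make it a graph, with a loop at each vertex, by joining $\gamma$ and $\eta$ when $(\gamma,\eta)\in T_K$. Set
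\[
k(\gamma,\eta)=\sum_{u\in\cG}\ \sum_W 1_W(\gamma)\zeta_\gamma(u)\;1_W(\eta)\zeta_\eta(u),
\]
where $W$ runs over the connected components of $Z_u$. This kernel is positive definite, and $\abs{k(\gamma,\eta)}\le\norm{\zeta_\gamma}\norm{\zeta_\eta}\le1$. Two points of one component are joined by a path of length $N$, so $k$ vanishes off the tube $T_{K^N}$. Finally, if $(\gamma,\eta)\in T_K$ and $\zeta_\gamma(u)\zeta_\eta(u)\ne0$, then $\gamma$ and $\eta$ are adjacent vertices of $Z_u$. Hence $k(\gamma,\eta)=\scal{\zeta_\gamma,\zeta_\eta}$ on $T_K$, and $k$ is a $(K,9\eps)$-kernel.
\end{proof}

\subsection{\UA{} implies KW-exactness}

\begin{prop}\label{prop:KW}
If $\cG$ satisfies \UA, it is KW-exact.
\end{prop}

\begin{proof}
Let $0\to I\to A\to B\to0$ be an equivariant exact sequence. As for any exact sequence of $\cC_0(X)$-algebras, the sequences of fibres are exact. So $I\rtimes_r\cG\to A\rtimes_r\cG$ is isometric, by \eqref{eq:reg}. The homomorphism $A\rtimes_r\cG\to B\rtimes_r\cG$ vanishes on $I\rtimes_r\cG$, and it is onto because its range is dense. Let $a$ be in its kernel, so that $a(\gamma)\in I_{r(\gamma)}$ for all $\gamma$. We must show that $a\in I\rtimes_r\cG$.

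Let $(e_i)$ be an increasing approximate unit of $I$, with $0\le e_i\le1$. For $f\in\cC_c(\cG,A)$, define $e_if\in\cC_c(\cG,I)$ by $(e_if)(\gamma)=e_i(r(\gamma))f(\gamma)$. This multiplies $\Lambda_x(f)$ on the left by the diagonal matrix with entries $\alpha_\gamma(e_i(s(\gamma)))$. Hence $f\mapsto e_if$ and $f\mapsto f_i=f-e_if$ extend to contractions of $A\rtimes_r\cG$, and $e_ia\in I\rtimes_r\cG$. It suffices to prove that $a_i=a-e_ia$ tends to $0$. We have
\[
\norm{a_i(\gamma)}^2\le\norm{a(\gamma)^*(1-e_i(r(\gamma)))a(\gamma)}.
\]
The right-hand side is upper semicontinuous in $\gamma$ and decreases to $0$. By Dini's argument, $\norm{a_i(\gamma)}\to0$ uniformly on compact sets.

Given $\eps>0$, choose $f\in\cC_c(\cG,A)$ with $\norm{a-f}\le\eps$, and let $K$ be its support. Take a $(K,\delta)$-kernel $k$ with $\delta N_K\norm{f}\le\eps$, vanishing off a tube $T_L$. Entrywise multiplication by $k$ is a contraction $M_k$ on the adjointable operators of $\ell^2(\cG^x)\otimes A_x$. Indeed, if $k(\gamma,\eta)=\scal{\kappa_\gamma,\kappa_\eta}$ on $\cG^x$, then $M_k(T)=V^*(T\otimes1)V$ for the contraction $V:\delta_\gamma\otimes c\mapsto\delta_\gamma\otimes c\otimes\kappa_\gamma$. Now $\norm{a_i-f_i}\le\eps$, and $\norm{\Lambda_x(f_i)-M_k(\Lambda_x(f_i))}\le\eps$ by \eqref{eq:band}. Using \eqref{eq:band} again we get, for all $x$ and $i$,
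\[
\norm{\Lambda_x(a_i)}\le3\eps+\norm{M_k(\Lambda_x(a_i))}\le3\eps+N_L\sup_{\gamma\in L}\norm{a_i(\gamma)}.
\]
Thus $\limsup_i\norm{a_i}\le3\eps$.
\end{proof}

\section{\textbf{\textsc{Equivalence of the six notions of exactness}}}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cG$ be a second countable locally compact Hausdorff \'etale groupoid, inner amenable or not. Each of the following conditions is equivalent to \UA:
\begin{itemize}
\item[(1)] $\cG$ is strongly amenable at infinity;
\item[(2)] $\cG$ is amenable at infinity;
\item[(3)] $C^*_r(\beta_r\cG\rtimes\cG)\simeq C^*_u(\cG)$ is nuclear;
\item[(4)] $C^*_r(\beta_r\cG\rtimes\cG)\simeq C^*_u(\cG)$ is exact;
\item[(5)] $\cG$ is KW-exact;
\item[(6)] $C^*_r(\cG)$ is exact.
\end{itemize}
\end{thm}

\begin{proof}
The isomorphism in (3) and (4) is given by Lemma \ref{lem:theta}. By Theorem \ref{thm:amen}, conditions (1), (2) and \UA{} are equivalent, and by (F3) they imply (3).\footnote{The second countable case of (F3) would be enough. By Lemma \ref{lem:theta} and the proof of Theorem \ref{thm:amen}, every finite subset of $\cC_t$ lies in a subalgebra $C^*_r(Y\rtimes\cG)$ of $C^*_u(\cG)$ with $Y$ second countable and amenable, and nuclearity is a local property.} The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (6) follow from (F2) and \eqref{eq:incl}. Propositions \ref{prop:exact} and \ref{prop:KW} give (6) $\Rightarrow$ \UA{} $\Rightarrow$ (5).

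It remains to see that (5) $\Rightarrow$ (6). For a $C^*$-algebra $A$, let $\cG$ act on $\cC_0(X,A)$ with every $\alpha_\gamma$ equal to the identity of $A$. Then $\Lambda_x(f\otimes a)=\Lambda_x(f)\otimes a$ for $f\in\cC_c(\cG)$ and $a\in A$. Hence $\cC_0(X,A)\rtimes_r\cG=C^*_r(\cG)\otimes A$, naturally in $A$. The functor $A\mapsto\cC_0(X,A)$ preserves short exact sequences, so under (5) the functor $A\mapsto C^*_r(\cG)\otimes A$ does too.
\end{proof}

\section{\textbf{\textsc{Comments and remaining questions}}}\label{sec:comments}

\subsection{Weak containment}
Kranz \cite{Kra} proved that an \'etale groupoid which is strongly amenable at infinity, and whose full and reduced $C^*$-algebras coincide, is amenable. By Theorem \ref{thm:main}, for a second countable groupoid the first hypothesis can be replaced by the exactness of $C^*_r(\cG)$.

\subsection{Beyond Hausdorff \'etale groupoids}
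The discreteness of the fibres is used throughout, starting with \eqref{eq:band}. The Hausdorff property is used in Proposition \ref{prop:cont}, to separate the points $\gamma_i$ and to know that tubes are closed. Our argument therefore says nothing about non-Hausdorff groupoids, nor about the questions raised in \cite[\S12]{AD16} for general locally compact groups and groupoids.

\end{document}
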